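\documentclass[10pt]{amsart}

\usepackage[left=3.4cm,right=3.4cm,top=2.6cm,bottom=2.6cm]{geometry}
\usepackage{amssymb,amsthm,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}

\let\phi=\varphi
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\spanned}{span}

\title[A short proof of asymptotic symmetries]{A short proof of asymptotic
  symmetries\\ for non-local operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider ground state (resp.\ least energy nodal) solutions of
  \begin{equation*}
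    \begin{cases}
      -\L_K u + V(x)u = \abs{u}^{p-2}u, &\text{in } \Omega,\\
      u=0, &\text{in } \IR^N\setminus\Omega,
    \end{cases}
  \end{equation*}
  where $\L_K$ is an integrodifferential operator of fractional type.
  A theorem of Grumiau, Squassina and Troestler asserts that, after
  rescaling, they approach first (resp.\ second) eigenfunctions as
  $p\to2$, and that they are unique up to sign and share the symmetries
  of the eigenfunction when the eigenvalue is simple. We give a short
  and self-contained proof, existence included. It uses no implicit
  function theorem, descending flow, degree, regularity theory or unique
  continuation. The same argument gives their symmetry result for a
  multiple eigenvalue, without its assumption on zero sets.
\end{abstract}

\maketitle

\section{Introduction}

When the exponent of a Lane--Emden equation is close to the linear one,
solutions of low energy are expected to behave like eigenfunctions. This
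note deals with that principle for the non-local problem
\begin{equation}
  \label{eq:P}
  \begin{cases}
    -\L_K u + V(x)u = \abs{u}^{p-2}u, &\text{in } \Omega,\\
    u=0, &\text{in } \IR^N\setminus\Omega,
  \end{cases}
\end{equation}
where $\Omega\subset\IR^N$ is a bounded domain, $N\ge2$,
$V\in L^\infty(\Omega)$, $0<s<1$, $2<p<2^*_s:=\frac{2N}{N-2s}$ and
\[
  \L_Ku(x):=\int_{\IR^N}\bigl(u(x+y)-2u(x)+u(x-y)\bigr)K(y)\intd y .
\]
The kernel $K$ is even, $\min\{\abs{x}^2,1\}K$ is integrable, and
$K(x)\ge\theta\abs{x}^{-N-2s}$ for some $\theta>0$. The model case is
$-\L_K=(-\Delta)^s$.

Solutions are understood weakly, in the space $H$ of functions
$u\in L^2(\IR^N)$ that vanish outside $\Omega$ and satisfy
\[
  \norm{u}_H^2:=\int_{\IR^{2N}}\bigl(u(x)-u(y)\bigr)^2K(x-y)\intd x\intd y<\infty .
\]
Set $\norm{u}^2:=\norm{u}_H^2+\int_\Omega Vu^2$. The operator $-\L_K+V$
is positive definite if its lowest eigenvalue
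$\lambda_1=\inf_{u\ne0}\norm{u}^2/\int_\Omega u^2$ is positive. We write
$\lambda_1<\lambda_2<\cdots$ for its distinct eigenvalues, $E_k$ for the
eigenspaces, $\phi_k$ for a nonzero element of $E_k$ and $P_k$ for the
orthogonal projector on $E_k$. A \emph{ground state} (resp.\ \emph{least
energy nodal}) solution minimizes the energy
$\frac12\norm{u}^2-\frac1p\int_\Omega\abs{u}^p$ among nonzero (resp.\
sign-changing) solutions. Proposition~\ref{prop:exist} shows that it is
equivalent to minimize on the Nehari manifold (resp.\ nodal Nehari set).
A \emph{reflection of the problem} is a reflection $R$ of $\IR^N$ with
$R(\Omega)=\Omega$ that preserves the operator:
\begin{equation}
  \label{eq:inv}
  V\circ R=V,\qquad K(Rx-Ry)=K(x-y).
\end{equation}

Our purpose is to give a simple proof of the main theorem of C.~Grumiau,
M.~Squassina and C.~Troestler \cite[Theorem~1.1]{GST}.

\begin{Thm}
  \label{thm:main}
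  Let $-\L_K+V$ be positive definite, let $(u_p)_{2<p<2^*_s}$ be ground
  state (resp.\ least energy nodal) solutions to Problem~\eqref{eq:P},
  and let $i=1$ (resp.\ $i=2$).
  \begin{enumerate}
  \item[(a)] One has
    $\norm{u_p}_H+\norm{u_p}_{L^2}\le C\lambda_i^{1/(p-2)}$, with $C$
    independent of $p$.
  \item[(b)] If $p_n\to2$, the sequence $\lambda_i^{1/(2-p_n)}u_{p_n}$
    has weakly convergent subsequences. Each of them converges strongly
    in $H$, and its limit lies in $E_i\setminus\{0\}$.
  \item[(c)] If $\lambda_i$ is simple, as $\lambda_1$ always is, then for
    $p$ close to $2$ the only solutions of this type are $\pm u_p$.
    Moreover, for every reflection of the problem, $u_p$ is symmetric or
    antisymmetric according as $\phi_i$ is.
  \end{enumerate}
\end{Thm}

Condition~\eqref{eq:inv} is automatic for radial $K$ and constant $V$. It
is tacit in \cite{GST}, where the proof of Theorem~4.2 uses that a
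reflected solution is again a solution. The example of
Section~\ref{sec:example}, which plays no part in the proofs, shows that
the symmetry assertion is false if \eqref{eq:inv} is omitted.

We obtain (c) from the next statement, in which the multiplicity of
$\lambda_i$ is arbitrary.

\begin{Thm}
  \label{thm:proj}
  Let $-\L_K+V$ be positive definite and $i=1$ (resp.\ $i=2$). There is
  $p_0>2$ such that, for $2<p<p_0$, any ground state (resp.\ least energy
  nodal) solutions $u,v$ to Problem~\eqref{eq:P} satisfy
  \begin{equation}
    \label{eq:ray}
    P_iv=c\,P_iu\ \text{ for some } c\ge0\quad\Longrightarrow\quad u=v .
  \end{equation}
  In particular, $u$ has every symmetry and antisymmetry of $P_iu$ under
  reflections of the problem.
\end{Thm}

The last assertion is \cite[Theorem~1.3]{GST}, freed from the assumption
that second eigenfunctions vanish only on null sets.

The proof in \cite{GST} follows the scheme of D.~Bonheure, V.~Bouchez,
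C.~Grumiau and J.~Van Schaftingen \cite{BBGV} for the Laplacian (see also
\cite[Section~2]{ST}). It constructs the nodal solution by means of
invariant sets of a descending flow, bounds it through the asymptotics of
a nonlinear $2\times2$ system, and then applies the implicit function
theorem at $p=2$. Multiple eigenvalues need a separate reduction. For
positive solutions there is another route, due to C.-S.~Lin
\cite[Lemma~3]{Lin}: one passes to the limit in the linear equation
satisfied by the normalized difference of two solutions. See \cite{BL}
for an account, and \cite{DIS} for all positive solutions of the
fractional Laplacian problem on $C^2$ domains, by way of blow-up and
regularity estimates. Both routes use that $\abs{\phi_i}^{p-2}\to1$
a.e.\ in $\Omega$; in the first one, this is needed for the continuity of
the derivative at $p=2$. For $i=2$ it is a unique continuation property,
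which is not among the hypotheses of Theorem~\ref{thm:main}.

We also take the difference of two solutions, as in \cite{Lin} and
\cite[Section~5]{GST}. The simplifications are the following.
\begin{itemize}
\item With a homogeneous quotient in place of the energy, the nodal
  constraint is a single scalar equation, and the intermediate value
  theorem replaces the flow.
\item One inequality on $\spanned\{u^+,u^-\}$ gives both a priori bounds
  for all $p\in(2,2^*_s)$, with no asymptotic analysis.
\item The potential in the equation for the difference only has to be
  bounded from above on the zero set of the limiting eigenfunction
  $\phi$. Indeed, the only auxiliary test function is $\phi^+$, which
  vanishes there.
\end{itemize}

Throughout, $\abs{\cdot}_q$ is the norm of $L^q(\Omega)$,
$u^+:=\max\{u,0\}$, $u^-:=\min\{u,0\}$, and $-\L_K+V$ is positive
definite.

\section{Variational setting and solutions of least energy}
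\label{sec:setting}

Besides textbook analysis, the proofs use only the following facts
\cite{SV,DPV}: $(H,\norm{\cdot}_H)$ is a Hilbert space containing
$C_c^\infty(\Omega)$, which embeds continuously in $L^{2^*_s}(\Omega)$ and
compactly in $L^q(\Omega)$ for $1\le q<2^*_s$. Since $V$ is bounded and
$\norm{u}_H^2\le(1+\abs{V}_\infty/\lambda_1)\norm{u}^2$, the norm
$\norm{\cdot}$ is equivalent to $\norm{\cdot}_H$. We equip $H$ with
$\norm{\cdot}$ and its inner product $\langle\cdot,\cdot\rangle$.

By the spectral theorem, $H$ is the Hilbert sum of the $E_k$, which are
also orthogonal in $L^2$. Put $F_1:=H$ and $F_2:=E_1^\perp$. Expanding in
eigenfunctions gives, for $i=1,2$,
\begin{equation}
  \label{eq:gap}
  Q_i(z):=\norm{z}^2-\lambda_i\abs{z}_2^2
  \ge\Bigl(1-\frac{\lambda_i}{\lambda_{i+1}}\Bigr)\norm{z-P_iz}^2,
  \qquad z\in F_i .
\end{equation}
If $u\in H$, then $u^\pm\in H$, and
\begin{equation}
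  \label{eq:cross}
  \langle u^+,u^-\rangle=-2\int_{\IR^{2N}}u^+(x)u^-(y)K(x-y)\intd x\intd y>0
  \quad\text{if $u$ changes sign.}
\end{equation}
In particular $\norm{u^\pm}\le\norm{u}$. Hence $u_n\rightharpoonup u$ in
$H$ implies that $u_n^\pm\to u^\pm$ strongly in $L^p$ and weakly in $H$.

The first lemma is essentially \cite[Lemma~3.2]{GST}.

\begin{Lem}
  \label{lem:eigen}
  The space $E_1$ is spanned by a nonnegative function, and
  eigenfunctions of the other eigenvalues change sign. Moreover,
  $Q_2(\phi^+)<0$ for all $\phi\in E_2\setminus\{0\}$.
\end{Lem}

\begin{proof}
  Testing the equation of $\phi\in E_i$ with $\phi^+$ gives
  $Q_i(\phi^+)=-\langle\phi^+,\phi^-\rangle$, which is negative if $\phi$
  changes sign. As $Q_1\ge0$, no element of $E_1$ changes sign, and we may
  take $\phi_1\ge0$. It remains to see that every eigenfunction
  $\phi\perp\phi_1$ changes sign. If, say, $\phi\ge0$, orthogonality in
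  $L^2$ gives $\phi\phi_1=0$ a.e. Then \eqref{eq:cross}, applied to
  $\phi_1-\phi$, contradicts $\langle\phi_1,\phi\rangle=0$.
\end{proof}

For $u\in H\setminus\{0\}$, let
\[
  S_p(u):=\frac{\norm{u}^2}{\abs{u}_p^2},\qquad
  \Pi(u):=\spanned\{u^+,u^-\}.
\]
Inequalities of the following kind are familiar from the study of the
second eigenvalue, see e.g.\ \cite{BP}.

\begin{Lem}
  \label{lem:plane}
  Let $2\le p<2^*_s$, $\mu>0$, and let $u\in H\setminus\{0\}$ satisfy
  $\langle u,u^\pm\rangle=\mu\abs{u^\pm}_p^p$. Then
  \[
    \norm{z}^2\le\mu\int_\Omega\abs{u}^{p-2}z^2\le S_p(u)\abs{z}_p^2
    \qquad\text{for all } z\in\Pi(u).
  \]
\end{Lem}

\begin{proof}
  For $z=\alpha u^++\beta u^-$, the first inequality follows from
  \eqref{eq:cross} and the identity
  \[
    \norm{z}^2=\alpha^2\langle u,u^+\rangle+\beta^2\langle u,u^-\rangle
    -(\alpha-\beta)^2\langle u^+,u^-\rangle .
  \]
  The second is H\"older's inequality, because
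  $S_p(u)=\mu\abs{u}_p^{p-2}$.
\end{proof}

Fix $i\in\{1,2\}$. Multiplication by $\lambda_i^{1/(2-p)}$ turns
Problem~\eqref{eq:P} into
\begin{equation}
  \label{eq:Pl}
  \langle u,h\rangle=\lambda_i\int_\Omega\abs{u}^{p-2}uh
  \qquad\text{for all } h\in H,
\end{equation}
and turns the energy into a positive multiple of
$\E_p(u):=\frac12\norm{u}^2-\frac{\lambda_i}{p}\abs{u}_p^p$. By a
\emph{minimal solution} we mean a ground state solution to \eqref{eq:Pl}
if $i=1$, and a least energy nodal solution if $i=2$. Call $u\ne0$
\emph{normalized} if $\norm{u}^2=\lambda_i\abs{u}_p^p$. Nonzero solutions
are normalized, and every $u\ne0$ has a normalized positive multiple. For
normalized $u$, the quantities
\begin{equation}
  \label{eq:levels}
  \norm{u}^2=\lambda_i\abs{u}_p^p,\qquad
  S_p(u)=\lambda_i\abs{u}_p^{p-2},\qquad
  \E_p(u)=\bigl(\tfrac12-\tfrac1p\bigr)\lambda_i\abs{u}_p^p
\end{equation}
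are strictly increasing functions of one another. In particular, all
minimal solutions with a given exponent have the same norm.

On the open set of sign-changing functions, consider the continuous
function
\[
  g(u):=\frac{\langle u,u^+\rangle}{\abs{u^+}_p^p}
  -\frac{\langle u,u^-\rangle}{\abs{u^-}_p^p},
\]
and define the cones $\CC_1:=H\setminus\{0\}$ and $\CC_2:=\{g=0\}$. On
$\CC_2$ both fractions equal $\mu=\norm{u}^2/\abs{u}_p^p$, so that
Lemma~\ref{lem:plane} applies. The normalized elements of $\CC_1$ form the
Nehari manifold, and those of $\CC_2$ form the nodal Nehari set
$\{u:u^\pm\ne0,\ \E_p'(u)[u^\pm]=0\}$. If $u$ changes sign and
$u(t):=tu^++u^-$, then
\begin{equation}
  \label{eq:g}
  g\bigl(u(t)\bigr)
  =\frac{t^{2-p}\norm{u^+}^2+t^{1-p}\langle u^+,u^-\rangle}{\abs{u^+}_p^p}
  -\frac{\norm{u^-}^2+t\langle u^+,u^-\rangle}{\abs{u^-}_p^p}
\end{equation}
decreases strictly from $+\infty$ to $-\infty$ on $(0,\infty)$. Thus
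$u(t)\in\CC_2$ for exactly one $t>0$.

Minimization on the nodal Nehari set goes back to \cite{CCN}. The
perturbation in a fixed direction used below is a one-parameter version
of an argument of J.-Q.~Liu, Y.-Q.~Wang and Z.-Q.~Wang~\cite{LWW}.

\begin{Prop}
  \label{prop:exist}
  For $2<p<2^*_s$, minimal solutions exist. They are exactly the
  normalized minimizers of $S_p$ on $\CC_i$.
\end{Prop}

\begin{proof}
  Nonzero (resp.\ sign-changing) solutions lie in $\CC_1$ (resp.\
  $\CC_2$), and normalized critical points of $S_p$ solve \eqref{eq:Pl}.
  By \eqref{eq:levels}, it is therefore enough to show that
  $\inf_{\CC_i}S_p$ is attained and that every minimizer is a critical
  point of $S_p$. For $i=1$, this holds because $H$ embeds compactly in
  $L^p$ and $\CC_1$ is open. Let $i=2$.

  Take a minimizing sequence with $\abs{u_n}_p=1$ and
  $u_n\rightharpoonup u$. From
  \[
    C^{-1}\abs{u_n^\pm}_p^2\le\norm{u_n^\pm}^2\le\langle u_n,u_n^\pm\rangle
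    =\norm{u_n}^2\abs{u_n^\pm}_p^p
  \]
  we see that $\abs{u_n^\pm}_p$ stays away from $0$, so $u$ changes sign.
  Choose $t>0$ with $u(t)\in\CC_2$. Since $u_n(t)\rightharpoonup u(t)$,
  Lemma~\ref{lem:plane} gives
  $S_p(u(t))\le\liminf S_p(u_n(t))\le\lim S_p(u_n)$. So $u(t)$ is a
  minimizer.

  Now let $u$ be any minimizer, and suppose that $S_p'(u)[h]<0$ for some
  $h\in H$. By continuity there is $\delta\in(0,1)$ such that, for
  $\abs{t-1}\le\delta$ and $0\le\tau\le\delta$, the function $u(t)+\tau h$
  changes sign and $S_p'(u(t)+\tau h)[h]<0$. With Lemma~\ref{lem:plane},
  this gives
  \[
    S_p\bigl(u(t)+\tau h\bigr)<S_p\bigl(u(t)\bigr)\le S_p(u)
    \qquad\text{for } \abs{t-1}\le\delta,\ 0<\tau\le\delta .
  \]
  By \eqref{eq:g}, the two numbers $g(u(1\pm\delta)+\tau h)$ have opposite
  signs for $\tau=0$, hence also for some $\tau\in(0,\delta]$. The
  intermediate value theorem yields $t\in(1-\delta,1+\delta)$ with
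  $u(t)+\tau h\in\CC_2$. This contradicts the minimality of $u$.
\end{proof}

\section{A priori estimates}
\label{sec:apriori}

\subsection{Upper bound}

\begin{Prop}
  \label{prop:upper}
  Every minimal solution $u$ satisfies
  $\norm{u}^2\le\lambda_i\abs{\Omega}$.
\end{Prop}

\begin{proof}
  There is $z\in\Pi(\phi_i)\cap\CC_i$; for $i=2$, use
  Lemma~\ref{lem:eigen} and \eqref{eq:g}. Lemma~\ref{lem:plane}, applied
  to $\phi_i$ with exponent $2$, and H\"older's inequality give
  $\norm{z}^2\le\lambda_i\abs{z}_2^2
  \le\lambda_i\abs{\Omega}^{(p-2)/p}\abs{z}_p^2$. By
  Proposition~\ref{prop:exist},
  \[
    \lambda_i\abs{u}_p^{p-2}=S_p(u)\le S_p(z)\le\lambda_i\abs{\Omega}^{(p-2)/p}.
  \]
  Hence $\norm{u}^2=\lambda_i\abs{u}_p^p\le\lambda_i\abs{\Omega}$.
\end{proof}

\subsection{Lower bound}

Let $\omega:=(p-2)/(2^*_s-2)\in(0,1)$. By concavity,
$t^{p-2}\le1-\omega+\omega t^{2^*_s-2}$ for $t\ge0$. The H\"older and
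Sobolev inequalities then give
\begin{equation}
  \label{eq:young}
  \lambda_i\int_\Omega\abs{v}^{p-2}z^2
  \le(1-\omega)\lambda_i\abs{z}_2^2+\omega\,C_0\norm{v}^{2^*_s-2}\norm{z}^2,
  \qquad v,z\in H,
\end{equation}
with $C_0$ independent of $p$.

\begin{Prop}
  \label{prop:lower}
  Every minimal solution $u$ satisfies $C_0\norm{u}^{2^*_s-2}\ge1$.
\end{Prop}

\begin{proof}
  As in \cite[Proposition~3.5]{GST}, we use an element $z$ of
  $\Pi(u)\cap F_i$. Since $\dim\Pi(u)\ge i$ and $F_i$ has codimension
  $i-1$, we can take $\norm{z}=1$. Then $\lambda_i\abs{z}_2^2\le1$ by
  \eqref{eq:gap}, and Lemma~\ref{lem:plane} and \eqref{eq:young} give
  $1\le1-\omega+\omega\,C_0\norm{u}^{2^*_s-2}$.
\end{proof}

\subsection{Convergence}

\begin{Prop}
  \label{prop:conv}
  Let $u_n$ be minimal solutions with exponents $p_n\to2$. If
  $u_n\rightharpoonup u_*$, then $u_n\to u_*$ in $H$ and
  $u_*\in E_i\setminus\{0\}$.
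\end{Prop}

\begin{proof}
  Fix $q\in(2,2^*_s)$ and set $f_n:=\abs{u_n}^{p_n-2}u_n$. We have
  $u_n\to u_*$ in $L^q$, and $f_n^2\le1+\abs{u_n}^q$ for large $n$.
  Dominated convergence, applied along a.e.\ convergent subsequences,
  shows that $f_n\to u_*$ in $L^2$. Passing to the limit in \eqref{eq:Pl}
  gives $u_*\in E_i$, and
  $\norm{u_n}^2=\lambda_i\int_\Omega f_nu_n\to\lambda_i\abs{u_*}_2^2=\norm{u_*}^2$.
  So the convergence is strong, and $u_*\ne0$ by
  Proposition~\ref{prop:lower}.
\end{proof}

Once the scaling is undone, Propositions~\ref{prop:upper}
and~\ref{prop:conv} are parts (a) and (b) of Theorem~\ref{thm:main}.

\section{Symmetries and uniqueness via a one-sided estimate}
\label{sec:unique}

We write $P:=P_i$. The test function of Step~3 below is in the spirit of
Courant's proof of the nodal domain theorem.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
  Suppose that \eqref{eq:ray} fails along a sequence $p_n\to2$. After
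  rescaling, we have minimal solutions $u_n\ne v_n$ with $Pv_n=c_nPu_n$
  and $c_n\ge0$. By Section~\ref{sec:apriori}, we may assume that both
  sequences converge, in $H$ and a.e., to elements of
  $E_i\setminus\{0\}$. Since $\norm{u_n}=\norm{v_n}$, we get
  $c_n=\norm{Pv_n}/\norm{Pu_n}\to1$, so the two limits are the same
  function $\phi$. We reach a contradiction by showing that the unit
  vectors
  \[
    w_n:=\frac{u_n-v_n}{\norm{u_n-v_n}}
  \]
  tend to $0$.

  \smallskip
  \emph{Step 1: $Pw_n\to0$.} We have $Pw_n=\gamma_nPu_n$, where
  $(\gamma_n)$ is bounded because $Pu_n\to\phi\ne0$. The equality
  $\norm{u_n}=\norm{v_n}$ means that $w_n\perp u_n+v_n$. Therefore
  \[
    \norm{Pw_n}^2=\gamma_n\bigl\langle w_n,\;Pu_n-\tfrac12(u_n+v_n)\bigr\rangle\to0 .
  \]

  \emph{Step 2: the equation for $w_n$.} Subtracting the equations for
  $u_n$ and $v_n$ gives
  $\langle w_n,h\rangle=\lambda_i\int_\Omega a_nw_nh$ for all $h\in H$,
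  where
  \[
    a_n:=(p_n-1)\int_0^1\abs{\tau u_n+(1-\tau)v_n}^{p_n-2}\intd\tau\ge0 .
  \]
  Thus the quadratic form
  $B_n(z):=\norm{z}^2-\lambda_i\int_\Omega a_nz^2$ satisfies
  \begin{equation}
    \label{eq:kernel}
    B_n(w_n+z)=B_n(z),\qquad z\in H .
  \end{equation}
  Apply \eqref{eq:young} to $v=\tau u_n+(1-\tau)v_n$, which is bounded in
  $H$, and integrate in $\tau$. Since
  $\abs{z}_2^2\le\norm{z}^2/\lambda_1$, we obtain
  $\lambda_i\int_\Omega a_nz^2\le\lambda_i\abs{z}_2^2+C(p_n-2)\norm{z}^2$,
  that is,
  \begin{equation}
    \label{eq:oneside}
    Q_i(z)\le B_n(z)+C(p_n-2)\norm{z}^2,\qquad z\in H .
  \end{equation}

  \emph{Step 3: $w_n-Pw_n\to0$.} If $i=1$, this follows from
  \eqref{eq:gap} and \eqref{eq:oneside}, since $B_n(w_n)=0$. Let $i=2$.
  As $a_n\to1$ a.e.\ on $\{\phi>0\}$, Fatou's lemma and
  Lemma~\ref{lem:eigen} give
  \[
    \limsup B_n(\phi^+)\le Q_2(\phi^+)<0 .
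  \]
  In particular $\phi^+$ does not lie in the hyperplane $F_2$, on which
  $Q_2\ge0$. So there is a bounded real sequence $(t_n)$ with
  $z_n:=w_n+t_n\phi^+\in F_2$. By \eqref{eq:gap}, \eqref{eq:oneside} and
  \eqref{eq:kernel},
  \[
    \Bigl(1-\frac{\lambda_2}{\lambda_3}\Bigr)\norm{z_n-Pz_n}^2
    \le B_n(z_n)+o(1)=t_n^2\,B_n(\phi^+)+o(1).
  \]
  This forces $t_n\to0$ and $z_n-Pz_n\to0$, whence $w_n-Pw_n\to0$.

  \smallskip
  Steps 1 and 3 contradict $\norm{w_n}=1$, so \eqref{eq:ray} holds for $p$
  below some $p_0>2$. Finally, let $R$ be a reflection of the problem and
  $\sigma=\pm1$. The linear involution $Tu:=\sigma\,u\circ R$ preserves
  $\norm{\cdot}$, the Lebesgue norms and the set of sign-changing
  functions. Hence it commutes with $P$ and preserves the set of minimal
  solutions. If $TPu=Pu$, then $PTu=Pu$, and \eqref{eq:ray} gives $Tu=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(c)}]
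  Let $\dim E_i=1$ and $p<p_0$, and let $u,v$ be minimal solutions. Then
  $Pu$ and $Pv$ are multiples of $\phi_i$. After exchanging $u$ and $v$
  and changing a sign if necessary, $Pv=cPu$ with $c\ge0$, and so $u=v$.
  Moreover, $Pu$ has the symmetries and antisymmetries of $\phi_i$, and by
  Theorem~\ref{thm:proj} so does $u$.
\end{proof}

\section{An example}
\label{sec:example}

We show here that \eqref{eq:inv} cannot be dropped from
Theorem~\ref{thm:main}\,(c): the domain and $\phi_1$ may be symmetric while
no ground state solution with $p$ close to $2$ is.

Let $\Omega$ be the unit disc, $s=1/2$, $K_0(x):=\abs{x}^{-3}$ and
$R(x_1,x_2):=(-x_1,x_2)$. Let $\phi\ge0$ be the first eigenfunction of
$A_0:=-\L_{K_0}$, with $\int_\Omega\phi=1$. It is radial by simplicity,
and it is known \cite{ChenSong} that $\phi\ge c\,(1-\abs{x}^2)^{1/2}$ in
$\Omega$ for some $c>0$. The polynomial $k(x):=x_1x_2(\abs{x}^2-b)$ is
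biharmonic, so its mean on the circle of centre $x$ and radius $r$ is
$k(x)+\frac{r^2}{4}\Delta k(x)=k(x)+3r^2x_1x_2$. For radial $f\in H$ this
gives
\begin{equation}
  \label{eq:conv}
  (k*f)(x)=x_1x_2\int_\Omega\bigl(\abs{x}^2-b+3\abs{y}^2\bigr)f(y)\intd y .
\end{equation}
Choose $b$ so that $k*\phi=x_1x_2(\abs{x}^2-1)$, and set
\[
  K:=K_0+\varepsilon k\,\mathbf 1_{\{\abs{x}<2\}},\qquad
  V:=2\varepsilon\,\frac{k*\phi}{\phi}\in L^\infty(\Omega).
\]
Since $k$ has mean zero on $\{\abs{x}<2\}$, we have $A:=-\L_K+V=A_0+D$,
where $Du:=Vu-2\varepsilon\,k*u$. For small $\varepsilon>0$, the kernel
$K$ satisfies our assumptions and defines the same space $H$ as $K_0$,
and $A$ is positive definite. As $D\phi=0$ and $\phi\ge0$,
Lemma~\ref{lem:eigen} shows that $\phi$ is the first eigenfunction of $A$
as well.

Let $p$ be so close to $2$ that the ground state solutions $\pm u_0$ for
$A_0$ are radial (Theorem~\ref{thm:main}). Suppose that a ground state
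solution $u$ for $A$ is symmetric with respect to $R$. The operator $D$
sends symmetric functions to antisymmetric ones, so the equation splits
into
\[
  A_0u=\abs{u}^{p-2}u,\qquad Du=0 .
\]
For the same reason, the quotients $S_p$ of $A$ and of $A_0$ agree on
symmetric functions. Since $S_p(u)\le S_p(u_0)$, the function $u$ is a
ground state solution for $A_0$, hence radial. By \eqref{eq:conv}, the
equation $Du=0$ now reads
\[
  u=\Bigl(\alpha+\frac{\beta}{1-\abs{x}^2}\Bigr)\phi
\]
for some constants $\alpha,\beta$. The lower bound on $\phi$ and
$u\in L^2$ force $\beta=0$. Then $A_0u=\abs{u}^{p-2}u$ makes $\phi$
constant in $\Omega$. This is impossible: $\mathbf 1_\Omega\notin H$,
because $\int_{\IR^2\setminus\Omega}\abs{x-y}^{-3}\intd y\ge c/(1-\abs{x})$
is not integrable on $\Omega$.

\end{document}
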